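\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{\underline{Theorem}}[section]
\newtheorem{lemma}{\underline{Lemma}}[section]
\newtheorem{corollary}{\underline{Corollary}}[section]
\newtheorem{proposition}{\underline{Proposition}}[section]
\newtheorem{remark}{\underline{Remark}}[section]
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cU}{\mathcal{U}}

\title{The Price of Linear Beamforming for Max-Min Fairness in Multi-Antenna and Wireless Powered Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fair throughput in multi-antenna networks, including wireless powered communication networks (WPCNs), is usually optimized over linear beamformers. In this paper, we determine how much this restriction can cost. For $K$ users and $M\le K$ antennas, we show that the largest ratio of the max-min capacity to the max-min throughput of linear beamforming with optimal scheduling and power control is
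\[
(1+o(1))\big(\sqrt{\ln K}+\sqrt{\ln M}\big)^2 .
\]
The ratio thus grows as $\ln K$ with one antenna and as $4\ln K$ with $K$ antennas. The upper bound follows from an explicit guarantee for every point of the capacity region, valid for every channel and every signal-to-noise ratio (SNR), in both the uplink and the downlink. It is achieved by zero-forcing (ZF), with the active users drawn from determinantal distributions whose parameters solve a family of convex problems. A matching converse holds for all linear receivers. Finally, we show that an unbounded loss requires neither high SNR, nor a near-far effect, nor a shortage of antennas. With $M=K$ and every user received at $0$ dB, linear beamforming can lose a factor of order $\ln K/(\ln\ln K)^2$.
\end{abstract}

\section{Introduction}

In a wireless powered communication network (WPCN), an access point (AP) charges its users in the downlink (DL), and the users spend the harvested energy on data transmission in the uplink (UL). A distant user is penalized on both links, which makes the minimum throughput a natural design objective \cite{Ju}. For an AP with $M$ antennas and $K$ single-antenna users, Liu, Zhang and Chua \cite{Liu} found the time allocation, energy beams, powers and linear receivers that jointly maximize this objective. Like the classical work on balancing the signal-to-interference-plus-noise ratio (SINR) \cite{Schubert}, their result is optimal within a linear architecture. It does not say how far that architecture is from the capacity.

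The size of this gap decides whether successive interference cancellation (SIC) in the UL, or dirty paper coding in the DL, is worth its complexity. It has been examined numerically for WPCNs \cite{Diam,Aboelwafa}, and it is central to the debate on non-orthogonal multiple access \cite{Clerckx}. Analytical comparisons mostly concern the sum rate. Zero-forcing (ZF) with user selection is asymptotically optimal for many independently fading users \cite{Yoo}, and it loses only a rate offset on a fixed full-rank channel at high signal-to-noise ratio (SNR) \cite{Lee}. For arbitrary channels, Jindal and Goldsmith \cite{Jindal} showed that the sum capacity is at most $\min\{M,K\}$ times the sum rate of time-division multiple access (TDMA). Li, Yang and Shamai \cite{Li} showed that linear precoding does not achieve the capacity within a constant additive gap, so a uniform guarantee should be sought in multiplicative form. For the max-min rate, and for the capacity region as a whole, we know of no earlier guarantee better than the factor $K$ given by TDMA.

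In this paper, we settle the worst-case gap, including its leading constant. First, we show that every point of the capacity region becomes achievable by scheduled ZF after division by
\begin{align}\label{eq:B}
B(M,\Lambda)=\big(\sqrt{3+\ln M}+\sqrt{3+\ln\Lambda}\big)^2 ,
\end{align}
where $\Lambda$ is at most the ratio of the sum rate to the smallest positive rate. For equal rates, this replaces the factor $K$ by at most $12+4\ln K$. Second, we construct channels on which no linear scheme improves on $B(M,K)$ to first order, for any $M\le K$. Third, we show that a nearly logarithmic loss occurs even when $M=K$ and all users have unit SNR. In that example the linear sum rate is within a constant factor of the sum capacity, so sum-rate comparisons cannot detect the loss.

Our proofs draw on several earlier ideas. The study of extremal gains between two schemes was advocated by Chan, Wang and Jafar \cite{Chan}, who found a logarithmic gain from transmitter cooperation in a class of interference networks. Determinantal distributions \cite{Kulesza} have been used to schedule single-antenna links (see \cite{Keeler} and the references therein). The cancellation of determinants in Lemma \ref{lem:dpp} is the standard device of volume sampling \cite{Avron,Nikolov}. Integrating along a family of prices to obtain a logarithmic loss is familiar from revenue maximization \cite{Guruswami}, and Lemma \ref{lem:sub} is an instance of Murota's translation submodularity \cite{Murota}. The new steps are the reduction of beamforming to a pricing problem at finite SNR, the price path that gives the sharp constant, and the two families of extremal channels.

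Sections \ref{sec:model} and \ref{sec:problem} give the model and the problem. Section \ref{sec:zf} develops the ZF design and its guarantee. Section \ref{sec:limits} gives the two converse results, and Section \ref{sec:conclusion} concludes. The longer proofs are in the appendices.

{\it Notation}: Rates are in nats. We write $[K]=\{1,\dots,K\}$ and $r(S)=\sum_{k\in S}r_k$. The vector $\bm 1$ has all entries equal to one, and $\bm e_k$ is the $k$th standard basis vector. Vector inequalities, the maximum $\vee$, the minimum $\wedge$ and the positive part $(\cdot)^+$ are taken entrywise.

\section{System Model}\label{sec:model}

We use the harvest-then-transmit model of \cite{Ju,Liu}. User $k\in[K]$ has nonzero DL and UL channels $\bm g_k,\bm h_k\in\mathbb C^M$, which are fixed and known. During a fraction $\tau\in(0,1)$ of a unit block, the AP radiates energy with covariance $\bm Q\succeq\bm 0$, where ${\rm Tr}(\bm Q)\le P_{\rm sum}$. With harvesting efficiency $\epsilon$ and UL noise power $\sigma^2$, the effective UL channel of user $k$ is
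\begin{align}\label{eq:a}
\bm a_k=\sqrt{\frac{\epsilon\tau\,\bm g_k^H\bm Q\bm g_k}{(1-\tau)\sigma^2}}\;\bm h_k .
\end{align}
Let $\bm A=\bm A(\bm Q,\tau)=[\bm a_1,\dots,\bm a_K]$. In the rest of the block the AP receives $\sum_k\bm a_k\xi_k+\bm n$, where $\bm n\sim\mathcal{CN}(\bm 0,\bm I)$ and each input $\xi_k$ has average power at most one. A conventional UL with individual power constraints has the same form, with $\bm A$ fixed.

The capacity region of this channel is \cite[Ch.~10]{Tse}
\begin{align}
\cC(\bm A)=\{\bm r\ge\bm 0: r(S)\le f(S),\ \forall S\subseteq[K]\},\qquad
f(S)=\ln\det\Big(\bm I+\sum_{k\in S}\bm a_k\bm a_k^H\Big).
\end{align}

Under linear beamforming, the users employ Gaussian codebooks and interference is treated as noise. With powers $q_1,\dots,q_K\ge0$ and receive beamformer $\bm v$, user $k$ obtains the rate $\ln(1+\gamma_k)$, where
\begin{align}\label{eq:sinr}
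\gamma_k=\frac{q_k|\bm v^H\bm a_k|^2}{\sum_{j\ne k}q_j|\bm v^H\bm a_j|^2+\|\bm v\|^2}.
\end{align}
A \emph{schedule} divides the UL phase into finitely many slots, each with its own powers and beamformers, such that the time average of each $q_k$ is at most one. Let $\cL(\bm A)$ be the set of non-negative vectors dominated by the time-averaged rates of some schedule. Let $\cZ(\bm A)$ be the subset obtained when, in every slot, the active users have linearly independent channels and are separated by ZF. Both sets are convex, and $\cZ(\bm A)\subseteq\cL(\bm A)\subseteq\cC(\bm A)$.

For $S\subseteq[K]$, let $D(S)=\det[\bm a_j^H\bm a_k]_{j,k\in S}$, with $D(\emptyset)=1$. If the active set is $S$, then ZF gives
\begin{align}\label{eq:zf}
\gamma_k=q_k\,D(S)/D(S\setminus\{k\}),\qquad k\in S,
\end{align}
because this ratio of determinants is the squared distance from $\bm a_k$ to the span of the other active channels. We also use the expansion in principal minors
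\begin{align}\label{eq:cb}
\det\Big(\bm I+\sum_kq_k\bm a_k\bm a_k^H\Big)=\sum_{S\subseteq[K]}D(S)\prod_{k\in S}q_k .
\end{align}

\section{Problem Formulation}\label{sec:problem}

The largest max-min throughput that any code achieves under the above protocol is
\begin{align}
R_{\rm cap}=\sup_{\tau,\bm Q}\ \sup_{\bm r\in\cC(\bm A(\bm Q,\tau))}\ (1-\tau)\min_k r_k .
\end{align}
Define $R_{\rm lin}$ and $R_{\rm ZF}$ in the same way, with $\cL$ and $\cZ$ in place of $\cC$. Each of the three is optimized over its own time allocation and energy beams. Our goal is to find
\begin{align}
\Gamma(K,M)=\sup\frac{R_{\rm cap}}{R_{\rm lin}},
\end{align}
where the supremum is over all channels and all values of $P_{\rm sum}$, $\epsilon$ and $\sigma^2$.

The design of \cite{Liu} is the best schedule with a single slot. Without further slots the ratio is unbounded already for $K=2$. Indeed, if $\bm h_1=\bm h_2$, then $\gamma_1\gamma_2<1$ at all powers, whereas $R_{\rm cap}\to\infty$ as $P_{\rm sum}\to\infty$. By allowing all schedules, $\Gamma(K,M)$ isolates the loss due to linear reception itself.

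\section{Zero-Forcing Design}\label{sec:zf}

In this section, we construct ZF schedules for an arbitrary $\bm A$. Users with $\bm a_k=\bm 0$ have zero rate and are omitted. For $\bm u\in\mathbb R^K$, define
\begin{align}
G(\bm u)&=\ln\det\Big(\bm I+\sum_ke^{-u_k}\bm a_k\bm a_k^H\Big)=\ln\sum_SD(S)e^{-u(S)},\label{eq:G}\\
x_k(\bm u)&=-\frac{\partial G}{\partial u_k}=e^{-u_k}\bm a_k^H\Big(\bm I+\sum_je^{-u_j}\bm a_j\bm a_j^H\Big)^{-1}\bm a_k .\label{eq:x}
\end{align}
The second form in (\ref{eq:G}) shows that $G$ is convex and that
\begin{align}
\pi(S)=D(S)e^{-u(S)-G(\bm u)}
\end{align}
is a probability distribution with $\Pr(k\in S)=x_k(\bm u)$. It is supported on sets of users with linearly independent channels. Together with (\ref{eq:x}), this gives
\begin{align}\label{eq:xbounds}
\sum_kx_k(\bm u)\le M,\qquad 0<x_k(\bm u)\le e^{-u_k}\|\bm a_k\|^2 .
\end{align}

The \emph{determinantal schedule} with parameter $\bm u$ activates each set $S$ for a fraction $\pi(S)$ of the time and separates its users by ZF. Whenever user $k$ is active, it transmits with power $1/x_k(\bm u)$, so its average power is one.

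\begin{lemma}\label{lem:dpp}
The determinantal schedule gives user $k$ a rate of at least $x_k(\bm u)\ln(1+e^{u_k})\ge u_kx_k(\bm u)$.
\end{lemma}

\begin{IEEEproof}
By (\ref{eq:zf}), with both sums taken over the sets $S\ni k$ with $D(S)>0$,
\[
E\big[\gamma_k^{-1}\,\big|\,k\in S\big]=\sum_S\frac{\pi(S)}{x_k}\cdot\frac{x_kD(S\setminus\{k\})}{D(S)}
=e^{-u_k}\sum_S\pi(S\setminus\{k\})\le e^{-u_k}.
\]
The function $y\mapsto\ln(1+1/y)$ is convex and decreasing, so the claim follows from Jensen's inequality.
\end{IEEEproof}

Lemma \ref{lem:dpp} removes the beamformers from the problem. If $u_k$ is viewed as a price and $x_k(\bm u)$ as a demand, then every vector of revenues $u_kx_k(\bm u)$ is achievable. To choose the prices, fix weights $1=w_1\ge\dots\ge w_K>0$ and a number $\beta>0$. For each $t>0$, consider the convex problem
\begin{align}\label{eq:path}
\mathop{\mathtt{Minimize}}_{\bm u}&\quad G(\bm u)+t\sum_{k=1}^Kw_k^\beta(u_k-u_{k-1})\nonumber\\
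\mathtt{Subject\ to}&\quad 0=u_0\le u_1\le\dots\le u_K .
\end{align}
At its solution, the users of weight at most $s$ occupy at most $ts^\beta$ spatial dimensions on average. Following the solution as $t$ increases leads to the next bound.

\begin{proposition}\label{prop:weighted}
Let $w_1\ge\dots\ge w_K>0$ and $L=\sup\{\bm w^T\bm r':\bm r'\in\cZ(\bm A)\}$. For every $\bm r\in\cC(\bm A)$ and every $\beta>0$,
\begin{align}\label{eq:weighted}
\bm w^T\bm r\le\Big(1+\frac1\beta\Big)\Big[\Big(1+\ln M+\beta\ln\frac{w_1}{w_K}\Big)L+w_1\Big].
\end{align}
\end{proposition}

\begin{IEEEproof}
See Appendix \ref{app:weighted}.
\end{IEEEproof}

Users with very large or very small weights can be handled separately. A separation argument then gives a guarantee for all users at once.

\begin{theorem}\label{thm:region}
Let $\bm A\in\mathbb C^{M\times K}$ be arbitrary and let $\bm 0\ne\bm r\in\cC(\bm A)$. Let $r_{\min}$ be the smallest positive entry of $\bm r$, and put
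\[
\Lambda=\max\Big\{1,\ \frac{\sum_kr_k}{\max\{1,r_{\min}\}}\Big\}.
\]
Then $\bm r/B(M,\Lambda)\in\cZ(\bm A)$, where $B$ is given by (\ref{eq:B}).
\end{theorem}

\begin{IEEEproof}
See Appendix \ref{app:region}.
\end{IEEEproof}

By Carath\'eodory's theorem, applied to the $K$ rates and $K$ powers, $2K+1$ slots suffice. Since the channels span at most $K$ dimensions, $M$ can be replaced by $\bar M=\min\{M,K\}$.

\begin{corollary}\label{cor:wpcn}
Every WPCN satisfies $R_{\rm cap}\le B(\bar M,K)\,R_{\rm ZF}\le(12+4\ln K)R_{\rm ZF}$. Moreover, with ${\rm SNR}=\sum_k\|\bm a_k\|^2$,
\begin{align}\label{eq:whole}
\cC(\bm A)\subseteq B\big(\bar M,\ \bar M\ln(e+{\rm SNR})\big)\cdot\cZ(\bm A).
\end{align}
\end{corollary}

\begin{IEEEproof}
For equal rates we have $\Lambda\le K$, and Theorem \ref{thm:region} applies for each $(\bm Q,\tau)$. For (\ref{eq:whole}), use $\sum_kr_k\le f([K])\le\bar M\ln(1+{\rm SNR})$.
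\end{IEEEproof}

Thus ZF achieves the entire capacity region within a factor $O(1+\ln M+\ln\ln(e+{\rm SNR}))$, however many users share the received power.

\begin{remark}
Theorem \ref{thm:region} also holds for multi-antenna users with channel matrices $\bm H_k$ and any input covariances $\bm\Sigma_k$. The singular value decomposition of $\bm H_k\bm\Sigma_k^{1/2}$ splits user $k$ into streams with orthogonal received vectors, and we give each stream the weight of its user. The proof of Proposition \ref{prop:weighted} uses the capacity constraints only on upper level sets of the weights, which consist of whole users. Beyond this, Appendix \ref{app:region} needs only two facts about a user served alone: it achieves $r_k$ in unit time, and at least $\alpha\ln2$ in a time share $\alpha\le\min\{1,r_k\}$. Both remain true, the second because the stream SNRs sum to at least $r_k$.
\end{remark}

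\section{Limits of Linear Beamforming}\label{sec:limits}

In this section, we show that the loss in Section \ref{sec:zf} is inherent. It cannot be removed by minimum-mean-square-error (MMSE) receivers, power control, scheduling or energy beamforming.

\subsection{The Worst-Case Loss}

\begin{theorem}\label{thm:sharp}
As $K\to\infty$, uniformly in $M\ge1$,
\begin{align}\label{eq:sharp}
\Gamma(K,M)=(1+o(1))\big(\sqrt{\ln K}+\sqrt{\ln\bar M}\big)^2 .
\end{align}
The lower bound holds even for reciprocal channels, i.e., $\bm h_k=\bm g_k$ for all $k$.
\end{theorem}

\begin{IEEEproof}
See Appendix \ref{app:sharp}.
\end{IEEEproof}

In the extremal channels the users are ordered by strength. The capacity that user $k$ adds to that of its predecessors is spread over roughly $k^b$ spatial dimensions, where $b\approx\ln\bar M/\ln K$. SIC collects all of these increments at once, whereas a linear slot can collect only those of a narrow range of users.

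The same law governs DL information transmission.

\begin{corollary}\label{cor:bc}
Consider the Gaussian broadcast channel with $M$ transmit antennas, $K$ single-antenna users and an average sum-power constraint. Every nonzero point $\bm r$ of its capacity region, divided by $B(\bar M,\Lambda)$, is achievable by scheduled ZF precoding. The largest ratio of its max-min capacity to the max-min rate of scheduled linear precoding obeys (\ref{eq:sharp}).
\end{corollary}

\begin{IEEEproof}
The capacity region is the union of the capacity regions of the dual UL over all divisions of the sum power \cite{Vishwanath,Weingarten}. Unit-norm ZF receivers, used as transmit beams with the same powers, give the same SNRs. Hence Theorem \ref{thm:region} gives the first claim and the upper bound in the second.

Conversely, any SINRs achieved by linear precoding in a slot are achievable in the dual UL with the same total power \cite{Schubert}, \cite[Ch.~10]{Tse}. Take the channels $\bm a_k$ of Appendix \ref{app:sharp} and sum power $K$. The capacity region contains $\cC(\bm A)$. Under linear precoding, each dual user has average power at most $K$, which changes only the $O(1)$ term in (\ref{eq:linbound}) and in its single-antenna version.
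\end{IEEEproof}

\subsection{The Loss at Unit SNR}

The channels used for Theorem \ref{thm:sharp} have high and very unequal SNRs. The next result shows that a nearly logarithmic loss can be caused by the channel directions alone.

\begin{theorem}\label{thm:unit}
For every sufficiently large $K$, there is a matrix $\bm A\in\mathbb C^{K\times K}$ with unit-norm columns such that $\ln(3/2)\,\bm 1\in\cC(\bm A)$, whereas every $\bm r\in\cL(\bm A)$ satisfies
\begin{align}\label{eq:unit}
\min_kr_k\le\frac{7(\ln\ln K)^2}{\ln K}.
\end{align}
\end{theorem}

\begin{IEEEproof}
See Appendix \ref{app:unit}.
\end{IEEEproof}

To realize this example as a WPCN, let $\bm h_k=\bm a_k$, let all $\bm g_k$ equal the same unit vector, and let $\epsilon P_{\rm sum}=\sigma^2=1$. Then $\tau=1/2$ gives $R_{\rm cap}\ge\frac12\ln(3/2)$. No user can harvest more than unit energy, so $R_{\rm lin}$ is bounded by the right side of (\ref{eq:unit}).

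\section{Conclusion}\label{sec:conclusion}

We have shown that the worst-case price of linear beamforming for max-min throughput is asymptotically $(\sqrt{\ln K}+\sqrt{\ln\bar M})^2$, in the UL, in the DL and in WPCNs. Scheduled ZF attains this factor, and it approximates the whole capacity region at every SNR. The loss is unbounded even for equally strong users at $0$ dB. These are worst-case results, and the converse constructions need very large $K$. The converses concern Gaussian codebooks with symbol-by-symbol beamforming. It remains open whether spreading across symbols changes the leading constant, and how the loss decreases when a few rounds of SIC are allowed.

\appendices

\section{Proof of Proposition \ref{prop:weighted}}\label{app:weighted}

We start with a property of $G$.

\begin{lemma}\label{lem:sub}
Let $\bm u,\bm v\in\mathbb R^K$ and $c\ge0$. Put $\hat{\bm v}=(\bm u-c\bm 1)\vee\bm v$ and $\hat{\bm u}=\bm u\wedge(\bm v+c\bm 1)$. Then $\hat{\bm u}+\hat{\bm v}=\bm u+\bm v$ and $G(\hat{\bm u})+G(\hat{\bm v})\le G(\bm u)+G(\bm v)$.
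\end{lemma}

\begin{IEEEproof}
With $\bm d=(\bm u-\bm v-c\bm 1)^+$, we have $\hat{\bm v}=\bm v+\bm d$ and $\hat{\bm u}=\bm u-\bm d$. For $s\in[0,1]$, let $\bm v'=\bm v+s\bm d$ and $\bm u'=\hat{\bm u}+s\bm d$. Then $\bm u'\le\bm v'+c\bm 1$, with equality in each coordinate $k$ for which $d_k>0$. For such $k$, (\ref{eq:x}) gives
\[
x_k(\bm u')\le e^{-v'_k}\bm a_k^H\Big(e^c\bm I+\sum_je^{-v'_j}\bm a_j\bm a_j^H\Big)^{-1}\bm a_k\le x_k(\bm v').
\]
Multiplying by $d_k$, summing over $k$ and integrating over $s$ yields $G(\hat{\bm u})-G(\bm u)\le G(\bm v)-G(\hat{\bm v})$.
\end{IEEEproof}

Since (\ref{eq:weighted}) is homogeneous in $\bm w$, we assume $w_1=1$. Put $w_{K+1}=0$ and $u_0=0$, and define
\[
\omega(\bm u)=\sum_kw_k^\beta(u_k-u_{k-1})=\sum_k(w_k^\beta-w_{k+1}^\beta)u_k .
\]
This function is linear and is non-decreasing in each $u_k$. For $0\le j\le K$ and $t>0$, let
\[
\cU_j=\{\bm u:0=u_0=\dots=u_j\le u_{j+1}\le\dots\le u_K\},\qquad
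\Phi_j(t)=\min_{\bm u\in\cU_j}\{G(\bm u)+t\omega(\bm u)\}.
\]
Thus $\Phi_0(t)$ is the value of problem (\ref{eq:path}). The minima exist because $G\ge0$ and $\omega(\bm u)\ge w_K^\beta u_K$ on $\cU_0$. Each $\Phi_j$ is a minimum of affine functions of $t$, so it is concave and locally Lipschitz. Wherever it is differentiable, $\Phi_j'(t)=\omega(\bm u)$ for \emph{every} minimizer $\bm u$.

First, we evaluate $\Phi_j$ at the two ends of the path. On $\cU_j$ we have $G\ge f([j])$, and this value is approached as $u_{j+1}=\dots=u_K\to\infty$. Hence $\Phi_j(0+)=f([j])$, where $f([0])=0$. Let $T=M/w_K^\beta\ge1$. By convexity and (\ref{eq:xbounds}), on $\cU_0$ we have
\[
G(\bm u)\ge G(\bm 0)-Mu_K\ge G(\bm 0)-T\omega(\bm u).
\]
Hence $\Phi_j(T)=G(\bm 0)$ for all $j$. The function
\[
\Psi(t)=\sum_{j=1}^K(w_j-w_{j+1})\big(\Phi_j(t)-\Phi_0(t)\big)
\]
therefore satisfies
\begin{align}\label{eq:ends}
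\Psi(T)=0,\qquad\Psi(0+)=\sum_j(w_j-w_{j+1})f([j])\ge\sum_j(w_j-w_{j+1})r([j])=\bm w^T\bm r .
\end{align}

Second, we bound the derivative of $\Psi$. Fix a $t$ at which all $\Phi_j$ are differentiable. Let $\bm u$ attain $\Phi_0(t)$, and write $\Delta_k=u_k-u_{k-1}\ge0$ and $x_k=x_k(\bm u)$. For $j\ge1$, let $\bm v$ attain $\Phi_j(t)$, and apply Lemma \ref{lem:sub} with $c=u_j$. We have $\hat{\bm u}\in\cU_0$ and $\hat{\bm v}\in\cU_j$. Since $\omega$ is linear, their objective values sum to at most $\Phi_0(t)+\Phi_j(t)$. Hence $\hat{\bm v}$ also attains $\Phi_j(t)$. As $\hat{\bm v}\ge(\bm u-u_j\bm 1)^+$, it follows that
\[
\Phi_j'(t)=\omega(\hat{\bm v})\ge\sum_{k>j}w_k^\beta\Delta_k=\Phi_0'(t)-\sum_{k\le j}w_k^\beta\Delta_k .
\]
Summing with the coefficients $w_j-w_{j+1}$ gives
\begin{align}\label{eq:deriv}
-\Psi'(t)\le\sum_kw_k^{1+\beta}\Delta_k .
\end{align}

Third, we compare (\ref{eq:deriv}) with the weighted revenue $V=\sum_kw_ku_kx_k$. In the variables $\Delta_j\ge0$, the optimality conditions of (\ref{eq:path}) read
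\begin{align}\label{eq:kkt}
\sum_{k\ge j}x_k\le tw_j^\beta,\quad\text{with equality if }\Delta_j>0 .
\end{align}
For $s>0$, the set $\{k:w_k\le s\}$ is empty or of the form $\{i,\dots,K\}$, so its total demand is at most $ts^\beta$. Thus, if $\Delta_j>0$,
\[
\sum_{k\ge j}w_kx_k=\int_0^{w_j}\sum_{k\ge j:\,w_k>s}x_k\,ds\ \ge\int_0^{w_j}t(w_j^\beta-s^\beta)\,ds=\frac{\beta}{1+\beta}\,tw_j^{1+\beta}.
\]
Since $V=\sum_j\Delta_j\sum_{k\ge j}w_kx_k$, (\ref{eq:deriv}) implies
\begin{align}\label{eq:rev}
-\Psi'(t)\le(1+1/\beta)\,V/t .
\end{align}

Last, we bound $V$. Lemma \ref{lem:dpp} gives $V\le L$, which we use for $t\ge1$. For $t<1$, (\ref{eq:kkt}) gives $\sum_kx_k\le t$, so we may serve each user $k$ alone for a time $x_k/t$ with power $t/x_k$. By (\ref{eq:xbounds}), its SNR is at least $te^{u_k}$. Hence
\[
L\ge\sum_kw_k\frac{x_k}{t}(u_k+\ln t)\ge\frac Vt-\ln\frac1t .
\]
Integrating (\ref{eq:rev}) and using (\ref{eq:ends}), we obtain
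\[
\bm w^T\bm r\le\Big(1+\frac1\beta\Big)\Big[\int_0^1\Big(L+\ln\frac1t\Big)dt+\int_1^T\frac Lt\,dt\Big]
=\Big(1+\frac1\beta\Big)\big[(1+\ln T)L+1\big],
\]
which is (\ref{eq:weighted}).

\section{Proof of Theorem \ref{thm:region}}\label{app:region}

Remove the users with $r_k=0$. Put $R=\sum_kr_k$ and $m=\max\{1,r_{\min}\}$. Fix a nonzero $\bm w\ge\bm 0$, and let $L=\sup\{\bm w^T\bm r':\bm r'\in\cZ(\bm A)\}>0$. We split $\bm w^T\bm r$ into three parts.

First, let $H=\{k:w_k>3L/(2m)\}$. A user served alone achieves $\ln(1+\|\bm a_k\|^2)\ge r_k$, so $w_kr_k\le L$. Hence $H$ is empty if $r_{\min}\ge1$. Otherwise $m=1$. In that case let $\mu=\max\{1,r(H)\}$, and serve each $k\in H$ alone for a time $r_k/\mu$ with power $\mu/r_k$. Its SNR is at least one, because $\|\bm a_k\|^2\ge r_k$. Therefore
\[
L\ge\frac{\ln2}{\mu}\sum_{k\in H}w_kr_k .
\]
If $r(H)>1$, the right side would exceed $\frac32L\ln2>L$. Thus $\mu=1$, and $H$ contributes at most $L/\ln2<3L/2$.

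Next, the users outside $H$ with $w_k<3L/(2R)$ contribute at most $3L/2$ in total.

The remaining users, if any, have weights in $[3L/(2R),3L/(2m)]$. These weights are at most $3L/2$, and their ratios are at most $\Lambda$. The best weighted ZF rate of these users alone is at most $L$. Applying Proposition \ref{prop:weighted} to them and adding the three parts, we get $\bm w^T\bm r\le B'L$, where
\[
B'=3+\Big(1+\frac1\beta\Big)\Big(\frac52+\ln M+\beta\ln\Lambda\Big)
<\Big(1+\frac1\beta\Big)\big(3+\ln M+\beta(3+\ln\Lambda)\big).
\]
For $\beta=\sqrt{(3+\ln M)/(3+\ln\Lambda)}$, the right side equals $B(M,\Lambda)$.

The number $B'$ does not depend on $\bm w$. The closure of $\cZ(\bm A)$ is compact, convex and downward closed in the non-negative orthant, so by the separation theorem it contains $\bm r/B'$. Every entry of $\bm r/B(M,\Lambda)$ is strictly smaller than the corresponding entry of $\bm r/B'$. Hence $\bm r/B(M,\Lambda)$ is dominated by a point of $\cZ(\bm A)$, which proves the theorem.

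\section{Proof of Theorem \ref{thm:sharp}}\label{app:sharp}

The upper bound follows from Corollary \ref{cor:wpcn}. For the lower bound we construct matrices $\bm A$ that depend on a parameter $P\to\infty$. In this appendix, $O(1)$ denotes a quantity bounded uniformly in $P$ and in the schedule, with all other parameters fixed.

\subsection{Two reductions}

Given $\bm A$ with nonzero columns, consider the WPCN with $\bm h_k=\bm g_k=\bm a_k/\|\bm a_k\|^{1/2}$ and $\epsilon P_{\rm sum}=\sigma^2=1$. By (\ref{eq:a}), its effective channels are $\sqrt{\lambda_k/(1-\tau)}\,\bm a_k$, where $\lambda_k=\epsilon\tau\bm g_k^H\bm Q\bm g_k/\|\bm g_k\|^2\le1$. Counting the DL phase as an idle slot, we see that every linear throughput vector lies in $\cL(\bm A)$. On the other hand, $\bm Q=(P_{\rm sum}/M)\bm I$ gives $\lambda_k=\tau/M$. By (\ref{eq:cb}), for each fixed $\tau$,
\begin{align}\label{eq:capred}
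R_{\rm cap}\ge(1-\tau)\min_{S\ne\emptyset}\ \max_{S'\subseteq S}\frac{\ln D(S')}{|S|}-O(1).
\end{align}

Now consider a slot with powers $q_1,\dots,q_K$. For the MMSE receiver, which maximizes (\ref{eq:sinr}), $1+\gamma_k$ is the ratio of the sum in (\ref{eq:cb}) to the same sum restricted to $S\not\ni k$. Let $S^*$ index a largest term. This term is at least one, so $D(S^*)>0$ and $|S^*|\le M$. The numerator is at most $2^K$ times this term, and the denominator is at least the term of $S^*\setminus\{k\}$. Using $\ln q_k\le q_k$, we obtain for every $k$
\begin{align}\label{eq:slot}
\ln(1+\gamma_k)\le\ln\frac{D(S^*)}{D(S^*\setminus\{k\})}+q_k+K\ln2 .
\end{align}

As a first application, take $\bm a_k=P^{k/2}\bm e_1$. Every nonempty $S$ contains some $k\ge|S|$, so (\ref{eq:capred}) gives $R_{\rm cap}\ge(1-\tau)\ln P-O(1)$. Here $|S^*|\le1$. Weighting (\ref{eq:slot}) by $1/k$, summing, and averaging over slots gives $R_{\rm lin}\sum_k1/k\le\ln P+O(1)$. Letting $P\to\infty$ and then $\tau\to0$, we find
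\begin{align}\label{eq:harm}
\Gamma(K,M)\ge\sum_{k=1}^K\frac1k\ge\ln K\qquad\text{for all }M\ge1 .
\end{align}

\subsection{The extremal channels}

Fix $b\in(0,1)$, $J>1$ and $\eta\in(0,1)$. For integers $i\ge1$ and real $z>0$, let
\[
\delta(i,z)=\begin{cases}1/\max\{i,z^b\},&i\le Jz^b,\\0,&i>Jz^b.\end{cases}
\]
This function is non-increasing in $i$. Give user $k$ the label $z_k=k_0+k$, where the positive integer $k_0$ is chosen below and depends only on $b$, $J$ and $\eta$. Assume that $K\ge k_0$ and $M\ge2JK^b$. Then $\delta(i,z)=0$ whenever $i>M$ and $z\le z_K$. Define
\[
[\bm A]_{i,k}=c_{ik}P^{d_{ik}/2},\qquad d_{ik}=\int_0^{z_k}\delta(i,z)\,dz,
\]
and, for $S\subseteq[K]$,
\[
n_S(z)=|\{k\in S:z_k\ge z\}|,\qquad F(S)=\int_0^\infty\sum_{i=1}^{n_S(z)}\delta(i,z)\,dz .
\]

\begin{lemma}\label{lem:exp}
There are constants $c_{ik}$ such that $\ln D(S)=F(S)\ln P+O(1)$ for all $S$ with $|S|\le M$.
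\end{lemma}

\begin{IEEEproof}
By the Cauchy--Binet formula, $D(S)$ is the sum of the squared moduli of the maximal minors of the columns in $S$. Each term of such a minor corresponds to an injection $\iota:S\to[M]$. By the monotonicity of $\delta$,
\[
\sum_{k\in S}d_{\iota(k)k}=\int_0^\infty\sum_{k\in S:\,z_k\ge z}\delta(\iota(k),z)\,dz\le F(S),
\]
with equality when $\iota$ assigns row $i$ to the $i$th largest label. In the minor on rows $1,\dots,|S|$, the coefficient of $P^{F(S)/2}$ is therefore a nonzero polynomial in the $c_{ik}$, since distinct injections give distinct monomials. Choose the $c_{ik}$ so that none of these finitely many polynomials vanishes.
\end{IEEEproof}

\begin{lemma}\label{lem:cap}
If $k_0$ is large enough in terms of $b$, $J$ and $\eta$, then $F(S)\ge(1-\eta)|S|\ln J$ for all $S$.
\end{lemma}

\begin{IEEEproof}
Let $s=|S|$. The labels are distinct positive integers, so $n_S(z)\ge s-z$. For $1\le z\le s-Js^b$, this gives $n_S(z)\ge Jz^b$, and hence
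\[
\sum_{i=1}^{n_S(z)}\delta(i,z)\ge\int_1^{Jz^b}\frac{dy}{\max\{y,z^b\}}\ge\ln J .
\]
Thus $F(S)\ge(s-Js^b-1)\ln J$, which proves the claim for all $s\ge s_0$, for some $s_0=s_0(b,J,\eta)$. For $1\le s<s_0$, we have $F(S)\ge\int_1^{k_0}z^{-b}dz$, which exceeds $s_0\ln J$ when $k_0$ is large.
\end{IEEEproof}

If $|S|>M$, then $F(S)=F(S')$, where $S'$ consists of the $M$ users in $S$ with the largest labels. Hence (\ref{eq:capred}) and Lemmas \ref{lem:exp} and \ref{lem:cap} give
\begin{align}\label{eq:capbound}
R_{\rm cap}\ge(1-\tau)(1-\eta)\ln J\,\ln P-O(1).
\end{align}

The next lemma is the source of the constant in (\ref{eq:sharp}).

\begin{lemma}\label{lem:hardy}
Let $\kappa=(1+\sqrt b)^{-2}$. For every $S$,
\begin{align}\label{eq:hardy}
\sum_{k\in S}\frac{F(S)-F(S\setminus\{k\})}{z_k}\le1+\kappa\ln J .
\end{align}
\end{lemma}

\begin{IEEEproof}
Assume $S\ne\emptyset$, and let $\bar z$ be its largest label. Define
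\[
W(z)=\sum_{k\in S:\,z_k\ge z}\frac1{z_k},\qquad N(z)=\sum_{k\in S}\Big(1-\frac z{z_k}\Big)^+ .
\]
Then $N$ is continuous and piecewise linear, $N'=-W$ away from the labels, and $n_S=N+zW$. Since $F(S)-F(S\setminus\{k\})=\int_0^{z_k}\delta(n_S(z),z)\,dz$, the left side of (\ref{eq:hardy}) equals
\[
\int_0^{\bar z}\delta(n_S(z),z)\,W(z)\,dz .
\]
On $(0,\bar z]$, the ratio $N(z)/z^b$ decreases continuously and strictly from $\infty$ to $0$. Let it equal $J$ at $\zeta_1$ and $1$ at $\zeta_2$.

For $z<\zeta_1$, we have $n_S(z)\ge N(z)>Jz^b$, so the integrand vanishes. For $\zeta_1\le z\le\zeta_2$, the Cauchy--Schwarz inequality gives $(N/W+z)(W/N+b/z)\ge(1+\sqrt b)^2$. Away from the labels, the integrand is therefore at most
\[
\frac{W}{N+zW}\le\kappa\Big(\frac WN+\frac bz\Big)=-\kappa\,\frac{d}{dz}\ln\frac{N(z)}{z^b},
\]
and this interval contributes at most $\kappa\ln J$. For $z>\zeta_2$, we have $\delta\le\zeta_2^{-b}$, so the contribution is at most $N(\zeta_2)/\zeta_2^b=1$.
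\end{IEEEproof}

Weight (\ref{eq:slot}) by $1/z_k$, sum over $k$, apply Lemmas \ref{lem:exp} and \ref{lem:hardy} to $S^*$, and average over slots. This yields
\begin{align}\label{eq:linbound}
R_{\rm lin}\sum_{k=1}^K\frac1{k_0+k}\le(1+\kappa\ln J)\ln P+O(1).
\end{align}
Comparing with (\ref{eq:capbound}), and letting $P\to\infty$ and then $\tau\to0$, we obtain
\begin{align}\label{eq:lower}
\Gamma(K,M)\ge\frac{(1-\eta)\ln J}{1+\kappa\ln J}\,\ln\frac{K}{k_0+1}\qquad\text{if }K\ge k_0\text{ and }M\ge2JK^b .
\end{align}

\subsection{Uniformity in $M$}

It suffices to consider sequences with $K\to\infty$ and $\ln\bar M/\ln K\to b_0\in[0,1]$, since every sequence with $K\to\infty$ has such a subsequence. We must show that $\liminf\Gamma(K,M)/\ln K\ge(1+\sqrt{b_0})^2$. If $b_0=0$, this is (\ref{eq:harm}). Otherwise, for any $b\in(0,b_0)$, $J$ and $\eta$, the conditions of (\ref{eq:lower}) eventually hold. The limit inferior is thus at least $(1-\eta)\ln J/(1+\kappa\ln J)$. Letting $J\to\infty$, $\eta\to0$ and $b\to b_0$ completes the proof.

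\section{Proof of Theorem \ref{thm:unit}}\label{app:unit}

We need unit vectors of which every sizable subfamily is strong in every direction.

\begin{lemma}\label{lem:spread}
Let $n$ be a sufficiently large integer, and let $m$ and $N$ be integers with $m\le n^{6n}$ and $2\le N\le2m/n^6$. There are unit vectors $\bm s_1,\dots,\bm s_m\in\mathbb C^N$ such that
\begin{align}\label{eq:spread}
\sum_{k=1}^my_k|\bm v^H\bm s_k|^2\ge3n\|\bm v\|^2
\end{align}
for all $\bm v\in\mathbb C^N$ and all $\bm y\in[0,1]^m$ with $\sum_ky_k\ge m/n^2$.
\end{lemma}

\begin{IEEEproof}
Draw the $\bm s_k$ independently and uniformly from the unit sphere, and put $\nu=1/(16n^2N)$. For a fixed unit vector $\bm v_0$,
\[
\Pr\big(|\bm v_0^H\bm s_k|^2<4\nu\big)=1-(1-4\nu)^{N-1}\le\frac1{4n^2}.
\]
By the Chernoff bound, this event occurs for at least $m/(2n^2)$ indices with probability at most $e^{-m/(12n^2)}$. The unit sphere has a $\sqrt\nu$-net with at most $(9/\nu)^N$ points, and $N\ln(9/\nu)=O(mn^{-5}\ln n)$. For large $n$, a union bound thus gives a realization in which every net point has fewer than $m/(2n^2)$ such indices.

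By the triangle inequality, every unit vector $\bm v$ then has fewer than $m/(2n^2)$ indices with $|\bm v^H\bm s_k|^2<\nu$. The other indices carry $\bm y$-mass at least $m/(2n^2)$. Hence the left side of (\ref{eq:spread}) is at least $\nu m/(2n^2)\ge n^2/64\ge3n$.
\end{IEEEproof}

First, we build the channel. Let $n$ be the largest integer with $\sum_{\ell=1}^nn^{6\ell}\le K$, so that $n\sim\ln K/(6\ln\ln K)$. Form classes $1,\dots,n$, where class $\ell$ has $n^{6\ell}$ users, and associate antenna $k$ with user $k$. Users in class $1$, and any users left over, have $\bm a_k=\bm e_k$. A user in class $\ell\ge2$ has
\[
\bm a_k=(\bm e_k+\bm s_k)/\sqrt2 .
\]
Here the vectors $\bm s_k$ are supported on the antennas of classes $1,\dots,\ell-1$, and are given by Lemma \ref{lem:spread} with $m=n^{6\ell}$ and $N=\sum_{i=1}^{\ell-1}n^{6i}\le2m/n^6$. All columns have unit norm.

Each user in class $n$ is alone on its own antenna, with SNR $1/2$. Once this class has been decoded and subtracted, the same holds for class $n-1$, and so on. Users in class $1$ and leftover users end up alone with SNR $1$. Hence $\ln(3/2)\,\bm 1\in\cC(\bm A)$.

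Next, consider one slot of a linear schedule, and put $y_k=\min\{q_k,1\}$. Call a class \emph{busy} if the average of $y_k$ over the class is at least $1/n^2$. We claim that if class $\ell$ is busy, then every user $j$ in a lower class has
\begin{align}\label{eq:jam}
\gamma_j\le q_j/n .
\end{align}
Let $\bm v$ be the beamformer of user $j$, and let $\bm v'$ be its restriction to the antennas of classes $1,\dots,\ell-1$. The numerator of (\ref{eq:sinr}) is at most $q_j\|\bm v'\|^2$. With sums taken over class $\ell$, the denominator is at least
\[
\sum_k\Big(\frac{q_k}2|\bar v_k+\bm v'^H\bm s_k|^2+|v_k|^2\Big)
\ge\sum_k\frac{q_k}{2+q_k}|\bm v'^H\bm s_k|^2
\ge\frac13\sum_ky_k|\bm v'^H\bm s_k|^2\ge n\|\bm v'\|^2 .
\]
The first inequality minimizes over each $v_k$, and the last is (\ref{eq:spread}). This proves (\ref{eq:jam}).

Last, fix a schedule. Some class $\ell$ is the highest busy class for a fraction $\alpha\le1/n$ of the time. We average over time and over the users of this class, so that the average of $q_k$ is at most one. We always have $\gamma_k\le q_k$, and the slots are of three kinds.
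\begin{itemize}
\item Slots in which $\ell$ is the highest busy class contribute at most $\alpha\ln(1+1/\alpha)\le\ln(1+n)/n$ to the average rate, by concavity of the logarithm.
\item Slots in which a higher class is busy contribute at most $1/n$, by (\ref{eq:jam}).
\item In all other slots, class $\ell$ is not busy. Since $\ln(1+q_k)\le\min\{q_k,\sqrt{q_k}\}=\sqrt{q_ky_k}$, the Cauchy--Schwarz inequality bounds their contribution by $\sqrt{1/n^2}=1/n$.
\end{itemize}
Therefore
\[
\min_kr_k\le\frac{2+\ln(1+n)}n=(6+o(1))\frac{(\ln\ln K)^2}{\ln K},
\]
which proves (\ref{eq:unit}).

We note that class $n$ and the leftover users together make up a fraction $1-o(1)$ of all users. They can be served simultaneously by linear receivers at rate $\ln(3/2)$ each, while the sum capacity is at most $K\ln2$. The loss in sum rate on this channel is thus bounded, as stated in the introduction.

\end{document}
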